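\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{{\mathcal{E}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp density estimates]{Sharp density estimates for degenerate double-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35J62, 35J70, 49N60, 82B26.}
\keywords{Allen-Cahn equation, density estimates, quasiminima, degenerate potentials.}

\begin{abstract}
We study phase coexistence energies comparable to $\int|\nabla u|^p+W(u)$, with $p>1$ and measurable coefficients.

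Among the potentials that are monotone near a well, we characterize those for which all $Q$-minima satisfy density estimates. For wells of order $m>p$ in dimension $n$, this happens if and only if $\frac{pm}{m-p}\ge n$. Thus the condition of Dipierro, Farina and Valdinoci can be extended to its endpoint and no further, which answers a question of theirs.

For minimizers of energies such as $\int F(x,u,\nabla u)+W(u)$, we show that the density estimates, and hence the uniform convergence of the interfaces, hold for every continuous double-well potential, with no growth or monotonicity assumption.
\end{abstract}

\maketitle

\section{Introduction}

In the gradient theory of phase transitions, a state parameter $u:\Omega\to[-1,1]$, defined in an open set $\Omega\subseteq\R^n$, is governed by an energy such as
\begin{equation}\label{MODEL}
\int_\Omega|\nabla u(x)|^p+W(u(x))\,dx,
\end{equation}
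where $W$ vanishes at the pure phases $\pm1$. Two classical tools describe minimizers at large scales. The $\Gamma$-convergence theory, which goes back to~\cite{MM}, gives convergence in $L^1_{\rm loc}$ to a sharp interface, and requires little more than the continuity of $W$. The density estimates of Caffarelli and C\'ordoba~\cite{CC} say that each phase fills a definite fraction of every large ball centered on the interface. They upgrade the convergence to a uniform one, but they have been proved under quantitative assumptions on the wells.
\medskip

For wells of order $m\le p$, density estimates were obtained in~\cite{CC,PV} for minimizers and in~\cite{FV} for $Q$-minima. Dipierro, Farina and Valdinoci~\cite{DFV} treated $Q$-minima with $m>p$, provided that
\begin{equation}\label{OLD}
\frac{pm}{m-p}>n,
\end{equation}
and asked whether this restriction is sharp (Remark~1.7 there).

Savin and Zhang~\cite{SZ} then proved that, for every $m>p$, a density bound for a $Q$-minimum in one sufficiently large ball propagates to all larger balls. They also removed~\eqref{OLD} for minimizers of~\eqref{MODEL}, when $W$ and $W'$ behave like powers near the wells. Minimizers with power-like wells of any order were also reached in~\cite{DFGV}, through nonlocal energies. Zhang~\cite{Z} allowed measurable coefficients, for minimizers with monotone power-like wells and $p<\frac n{n-1}$. The related problem of the convergence of interfaces of critical points is studied in~\cite{CDL}.

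These works leave open the case of $Q$-minima when~\eqref{OLD} fails. For minimizers, they leave open the case of measurable coefficients when~\eqref{OLD} fails and $p\ge\frac n{n-1}$, and the case of general wells, which may be infinitely flat or oscillating. The purpose of this paper is to address these three cases.
\medskip

Let $n\ge1$, $p\in(1,+\infty)$ and $\theta\in(-1,1)$. Let $W:[-1,1]\to[0,+\infty)$ be continuous, with $W(-1)=0$ and $W>0$ in $(-1,1)$. We consider
$$\EE_\Omega(u):=\int_\Omega E\big(x,u(x),\nabla u(x)\big)\,dx,$$
where $E$ is a Borel function such that, for some $0<\lambda\le1\le\Lambda$,
\begin{equation}\label{STR}
\lambda\Big(|\xi|^p+W(\tau)\chi_{[-1,\theta]}(\tau)\Big)\le E(x,\tau,\xi)\le\Lambda\Big(|\xi|^p+W(\tau)\Big)
\end{equation}
for all $x,\xi\in\R^n$ and $\tau\in[-1,1]$. The setting of~\cite{DFV} corresponds to $W(\tau)=(1+\tau)^m$. Given $Q\ge1$, a function $u\in W^{1,p}_{\rm loc}(\Omega,[-1,1])$ is a \emph{$Q$-minimum} if $\EE_{\Omega'}(u)\le Q\,\EE_{\Omega'}(v)$ for every open $\Omega'\Subset\Omega$ and every $v:\Omega'\to[-1,1]$ with $u-v\in W^{1,p}_0(\Omega')$. Minimizers correspond to $Q=1$.

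Such a $u$ is also a bounded quasiminimum of $\int(|\nabla v|^p+1)$. By the regularity theorem of Giaquinta and Giusti~\cite{GG}, it is therefore continuous, with a H\"older norm in $B_1(x)$ bounded in terms of $n$, $p$, $W$, $\lambda$, $\Lambda$ and $Q$ whenever $B_2(x)\subseteq\Omega$.

We write $|\cdot|$ for the Lebesgue measure. We say that \emph{the density estimate holds} if there are $\hat r,\hat c>0$, depending only on $n$, $p$, $W$, $\theta$, $\lambda$, $\Lambda$ and $Q$, such that every $Q$-minimum satisfies
\begin{equation}\label{DENS}
\big|B_r(x_0)\cap\{u>\theta\}\big|\ge\hat c\,r^n\qquad\text{whenever $u(x_0)>\theta$, $r\ge\hat r$ and $B_r(x_0)\subseteq\Omega$.}
\end{equation}
This implies the conclusion of Theorem~1.1 of~\cite{DFV}, with no Lipschitz assumption on $u$. Our first result gives a necessary and sufficient condition for it.

\begin{theorem}\label{THQ}
Let $W$ be nondecreasing in a right neighborhood of $-1$, and consider the condition
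\begin{equation}\label{COND}
\limsup_{t\searrow-1}\;\frac{\displaystyle\int_t^0W(s)^{\frac1n-\frac1p}\,ds}{\displaystyle W(t)^{\frac1n}\int_t^0W(s)^{-\frac1p}\,ds}=+\infty.
\end{equation}
\begin{itemize}
\item[(i)] If~\eqref{COND} holds, then the density estimate holds for every $\theta$, every $E$ satisfying~\eqref{STR} and every $Q\ge1$.
\item[(ii)] If~\eqref{COND} fails, then for every $\theta\in(-1,1)$ there are $Q\ge1$ and a radial, Lipschitz $Q$-minimum $u$ of~\eqref{MODEL} in $\R^n$ such that $u(0)>\theta$ and $u(x)\to-1$ as $|x|\to+\infty$. In particular, $\{u>\theta\}$ is nonempty and bounded.
\end{itemize}
\end{theorem}

For powers, this answers the question in~\cite{DFV}.

\begin{corollary}\label{POWER}
Let $W(\tau)=(1+\tau)^m$ or $W(\tau)=(1-\tau^2)^m$, with $m>p$. The density estimate holds for all $E$ satisfying~\eqref{STR} and all $Q\ge1$ if and only if
$$\frac{pm}{m-p}\ge n.$$
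\end{corollary}

\begin{remark}
Condition~\eqref{COND} always holds if $p\ge n$, since the denominator then tends to zero by dominated convergence. If $p<n$, it holds for wells of the form $(1+\tau)^{\frac{np}{n-p}}|\log(1+\tau)|^\beta$, for every $\beta\in\R$, and it fails for $e^{-1/(1+\tau)}$.
\end{remark}

Minimizers behave quite differently. For them we only require that, at the levels $t$ where $W$ attains a running minimum, the constant $t$ is not more expensive than the higher states: for some $t_0\in(-1,\theta)$,
\begin{equation}\label{TRUNC}
E(x,t,0)\le E(x,\tau,\xi)\qquad\text{whenever $-1<t\le t_0$, $\;W(t)=\min_{[t,\theta]}W\;$ and $\;\tau\in[t,\theta]$.}
\end{equation}

\begin{theorem}\label{THM}
Assume~\eqref{STR} and~\eqref{TRUNC}, and let
\begin{equation}\label{SMALLQ}
1\le Q<1+\left(\frac{\lambda}{2\Lambda}\right)^n.
\end{equation}
Then the density estimate holds, with constants depending also on $t_0$.
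\end{theorem}

\begin{remark}
Condition~\eqref{TRUNC} is automatically satisfied, for \emph{every} $W$, by
\begin{equation}\label{PROD}
E(x,\tau,\xi)=F(x,\tau,\xi)+\alpha(x)W(\tau),\qquad\lambda|\xi|^p\le F\le\Lambda|\xi|^p,\quad\lambda\le\alpha\le\Lambda.
\end{equation}
It also holds for $E=F(x,\tau,\xi)+V(x,\tau)$, if $\lambda W\le V\le\Lambda W$ and $V(x,\cdot)$ is nondecreasing in a fixed interval $[-1,t_1]$ with $t_1<\theta$. To see this, choose $t_0\le t_1$ with $\Lambda\max_{[-1,t_0]}W\le\lambda\min_{[t_1,\theta]}W$. Hence Theorem~\ref{THM} contains the estimates for minimizers in~\cite{SZ}, and extends those in~\cite{Z} to all $p>1$.
\end{remark}

\begin{remark}\label{NEEDED}
Neither assumption of Theorem~\ref{THM} can be dropped. Theorem~\ref{THQ}(ii) shows that some bound on $Q$ is needed. Moreover, the function $u$ constructed there is a minimizer for the integrand which equals $|\xi|^p+W(\tau)$ if $\tau=u(x)$, and $Q\,(|\xi|^p+W(\tau))$ otherwise (see~\eqref{GOAL} below). So~\eqref{STR} alone does not suffice even for $Q=1$.

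We do not determine the best bound in~\eqref{SMALLQ}, nor the analogue of~\eqref{COND} for non-monotone wells.
\end{remark}

Applying the two theorems at both wells, we obtain the uniform convergence of the interfaces.

\begin{corollary}\label{HAUS}
Let $W(\pm1)=0$, and assume one of the following:
\begin{itemize}
\item[(a)] $E$ is as in~\eqref{PROD} and $Q$ satisfies~\eqref{SMALLQ};
\item[(b)] $\lambda(|\xi|^p+W(\tau))\le E\le\Lambda(|\xi|^p+W(\tau))$, $Q\ge1$ is arbitrary, and both $W(\tau)$ and $W(-\tau)$ are nondecreasing near $-1$ and satisfy~\eqref{COND}.
\end{itemize}
Then, for every $\Theta\in(0,1)$, there are $\hat r,\hat c>0$ such that every $Q$-minimum satisfies
\begin{equation}\label{BOTH}
\min\Big\{\big|B_r(x_0)\cap\{u>\Theta\}\big|,\;\big|B_r(x_0)\cap\{u<-\Theta\}\big|\Big\}\ge\hat c\,r^n
\end{equation}
whenever $|u(x_0)|\le\Theta$, $r\ge\hat r$ and $B_r(x_0)\subseteq\Omega$.

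Furthermore, let $u_\e$ be $Q$-minima of $\frac1\e\int_\Omega E(x,v,\e\nabla v)\,dx$ which converge to $\chi_S-\chi_{\Omega\setminus S}$ in $L^1_{\rm loc}(\Omega)$ as $\e\searrow0$. Then, for every compact ${\mathcal K}\subset\Omega$ and every $d>0$, the set ${\mathcal K}\cap\{|u_\e|\le\Theta\}$ lies in the $d$-neighborhood of $\partial S$ for all small $\e$.
\end{corollary}

Comparison with radial barriers, combined with an isoperimetric inequality, is the method of~\cite{CC}. Averaging over the position of the barrier is used in~\cite{SZ}, and a good position is selected in~\cite{Z}, where a differential inequality along a family of barriers also appears. For power-like wells, Lemma~\ref{SPARSE} below is essentially the contrapositive of Theorem~1.1 of~\cite{SZ}. The main additional ingredients are a truncation at the level where $W$ equals the inverse of the radius, a reduction to a single-well energy followed by a weighted Sobolev inequality, and a calibration of the radial profile.

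Section~\ref{SAUX} collects the estimates common to both theorems, which are proved in Sections~\ref{SQ} and~\ref{SM}. The corollaries are proved in Section~\ref{SCOR}.

\section{Some auxiliary estimates}\label{SAUX}

In this section $u$ is a $Q$-minimum, with $Q$ arbitrary. The constants $C,c>0$ depend only on $n$, $p$, $W$, $\theta$, $\lambda$, $\Lambda$ and $Q$. Adding $(\tau-\theta)_+$ to $W$ affects neither~\eqref{STR} nor~\eqref{TRUNC}, so we assume that $W>0$ in $(-1,1]$. We fix $-1<\theta_1<\theta_2<\theta$, depending only on $\theta$, and set
$$H(t):=\int_{-1}^tW(s)^{1-\frac1p}\,ds,\qquad\ell(t):=\int_t^1W(s)^{-\frac1p}\,ds,\qquad e(v):=|\nabla v|^p+W(v).$$
Let $U$ be the inverse of $\ell$, so that $U(0)=1$ and $U'=-W(U)^{1/p}$. By Young's Inequality,
\begin{equation}\label{YOUNG}
|\nabla H(v)|=W(v)^{1-\frac1p}|\nabla v|\le e(v).
\end{equation}
By the Sobolev-Poincar\'e and H\"older Inequalities, every nonnegative $h\in W^{1,1}(B_r)$ satisfies
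\begin{equation}\label{POINC}
\int_{B_r}h\le C\,\big|\{h>0\}\big|^{\frac1n}\int_{B_r}|\nabla h|\qquad\text{if }\;\big|\{h>0\}\big|\le\frac{|B_r|}2.
\end{equation}

If $\varphi:\R^n\to[-1,1]$ is Lipschitz and equals $1$ outside a compact subset of $\Omega$, then $\{u>\varphi\}\Subset\Omega$ is open and $u=\varphi$ on its boundary. Therefore
\begin{equation}\label{COMP}
\EE_{\{u>\varphi\}}(u)\le Q\,\EE_{\{u>\varphi\}}(\varphi).
\end{equation}
Take $\varphi=-1$ in $B_r$, growing linearly in $|x|$ up to $1$ on $\partial B_{r+1/2}$. The energy density of $u$ vanishes a.e.\ in $\{u=-1\}$, so we obtain the usual bound
\begin{equation}\label{ENERGY}
\EE_{B_r}(u)\le Cr^{n-1}\qquad\text{if $r\ge1$ and $B_{2r}\subseteq\Omega$.}
\end{equation}

\begin{lemma}\label{CUT}
Let $t\in(-1,1)$, $r>0$ and $d\ge\ell(t)$, with $B_{r+2d}\subseteq\Omega$. Let $\eta(x):=\min\{1,(r+d-|x|)_+/d\}$. Then
$$\int_{\{u>t\}}\eta\,E(x,u,\nabla u)\le Q\int_{\{u>t\}}\eta\,E(x,t,0)+\frac{2Q\Lambda}{d}\int_{B_{r+2d}}\big(H(u)-H(t)\big)_+.$$
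\end{lemma}

\begin{proof}
For $\rho\in(r,r+d)$, let $\varphi_\rho:=t$ in $B_\rho$, $\varphi_\rho(x):=U(\rho+\ell(t)-|x|)$ if $\rho\le|x|\le\rho+\ell(t)$, and $\varphi_\rho:=1$ elsewhere. In the annulus, $|\nabla\varphi_\rho|^p=W(\varphi_\rho)$. Thus~\eqref{COMP} gives
$$\int_{B_\rho\cap\{u>t\}}E(x,u,\nabla u)\le Q\int_{B_\rho\cap\{u>t\}}E(x,t,0)+2Q\Lambda\int_{\{t<\varphi_\rho<u\}}W(\varphi_\rho).$$
We average over $\rho\in(r,r+d)$. The average of $\chi_{B_\rho}$ is $\eta$. For fixed $x$, the substitution $s=\varphi_\rho(x)$, for which $|ds|=W(s)^{1/p}d\rho$, yields
$$\int_r^{r+d}\chi_{\{t<\varphi_\rho(x)<u(x)\}}\,W(\varphi_\rho(x))\,d\rho\le\big(H(u(x))-H(t)\big)_+.$$
The left-hand side vanishes for $x\notin B_{r+2d}$, and the claim follows.
\end{proof}

For large $r$, we define
$$t_r:=\max\Big\{t\in[-1,\theta]\,:\,W(t)=\frac1r\Big\}\qquad\text{and}\qquad G(r):=\EE_{B_r\cap\{u>t_r\}}(u).$$
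Then $W>1/r$ in $(t_r,\theta]$, and $t_r$ decreases to $-1$ as $r\to+\infty$. We only consider radii for which $t_r\le\theta_1$. Since $p>1$,
\begin{equation}\label{WIDTH}
\ell(t_r)\le2r^{\frac1p}+\ell(\theta)=o(r).
\end{equation}
Also, by~\eqref{STR},
\begin{equation}\label{CHEB}
\big|B_r\cap\{u>t_r\}\big|\le\big|B_r\cap\{u>\theta\}\big|+\frac{r\,G(r)}\lambda.
\end{equation}
Consider $h:=\big(H(\min\{u,\theta\})-H(t_r)\big)_+$. We have $\int_{B_r}|\nabla h|\le G(r)/\lambda$ by~\eqref{YOUNG}, and $h\ge H(\theta_2)-H(\theta_1)$ in $\{u>\theta_2\}$. Hence~\eqref{POINC} shows that, if $|B_r\cap\{u>t_r\}|\le|B_r|/2$, then
\begin{equation}\label{ISO}
\int_{B_r}\big(H(u)-H(t_r)\big)_++\big|B_r\cap\{u>\theta_2\}\big|\le C\,\big|B_r\cap\{u>t_r\}\big|^{\frac1n}\,G(r).
\end{equation}

\begin{lemma}\label{SPARSE}
There are $\delta_0,C_0>0$ and, for each $\delta\in(0,\delta_0]$, a radius $R_\delta$ with the following property. If $B_{2R}(x)\subseteq\Omega$ and
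\begin{equation}\label{SMALL}
\big|B_R(x)\cap\{u>\theta\}\big|\le\delta R^n,
\end{equation}
then
$$\big|B_r(x)\cap\{u>t_r\}\big|\le C_0\,\delta\,r^n\le\frac{|B_r|}2\qquad\text{for all }r\in[R_\delta,R/2].$$
\end{lemma}

\begin{proof}
Let $x=0$ and $R\ge R_\delta$, with $R_\delta$ large. The constants $C$ below do not depend on $\delta$. Choose $\sigma\in(-1,\theta)$ with $H(\sigma)\le\delta$. By~\eqref{ENERGY},
$$\big|B_R\cap\{\sigma<u\le\theta\}\big|\le\frac{CR^{n-1}}{\min_{[\sigma,\theta]}W}\le\delta R^n.$$
Together with~\eqref{SMALL}, this gives $\int_{B_R}H(u)\le C\delta R^n$.

We apply Lemma~\ref{CUT} with $r:=R/2$, $d:=R/4$ and $t:=t_{R/\delta}$, as permitted by~\eqref{WIDTH}. Since $t\le t_{R/2}$ and $E(x,t,0)\le\Lambda\delta/R$, we find that $G(R/2)\le C\delta R^{n-1}$. Then, by~\eqref{CHEB},
\begin{equation}\label{HALF}
\big|B_{R/2}\cap\{u>t_{R/2}\}\big|\le C\delta R^n.
\end{equation}
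If $\delta_0$ is small, \eqref{ISO} applies and gives
$$\big|B_{R/2}\cap\{u>\theta\}\big|\le C\delta^{1+\frac1n}R^n\le\delta\,(R/2)^n.$$
So~\eqref{SMALL} passes from $R$ to $R/2$. By induction, \eqref{HALF} holds with $R$ replaced by any $R'=2^{-j}R\ge R_\delta$. Given $r\in[R_\delta,R/2]$, we choose such an $R'$ with $R'/4<r\le R'/2$, and conclude because $t_r\ge t_{R'/2}$.
\end{proof}

The last tool is Gagliardo's proof of the Sobolev Inequality, with a weight.

\begin{lemma}\label{SOB}
Let $f\ge0$ be a bounded, nondecreasing function of $|x|$, and let $h\in W^{1,1}(\R^n)$ have compact support. Then, with $\frac n{n-1}=\infty$ if $n=1$,
$$\|fh\|_{L^{\frac n{n-1}}(\R^n)}\le\int_{\R^n}f\,|\nabla h|.$$
\end{lemma}

\begin{proof}
Integrate $\partial_ih$ along the half-line which starts at $x$, is parallel to the $i$th axis, and along which $|x_i|$ increases. On this half-line $f\ge f(x)$. Hence, for a.e.\ $x$,
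$$f(x)|h(x)|\le g_i:=\int_\R f\,|\partial_ih|\,dx_i.$$
This settles the case $n=1$. If $n\ge2$, since $g_i$ does not depend on $x_i$, the Gagliardo-Loomis-Whitney Inequality gives
$$\int_{\R^n}|fh|^{\frac n{n-1}}\le\int_{\R^n}\prod_{i=1}^ng_i^{\frac1{n-1}}\le\prod_{i=1}^n\|g_i\|_{L^1(\R^{n-1})}^{\frac1{n-1}}\le\left(\int_{\R^n}f\,|\nabla h|\right)^{\frac n{n-1}}.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{THQ}}\label{SQ}

The function $\widehat W(\tau):=\max_{[-1,\min\{\tau,\theta\}]}W$ is continuous, nondecreasing, constant in $[\theta,1]$ and equal to $W$ near $-1$. Moreover, $W\le C\widehat W$ in $[-1,1]$, and $\widehat W\le C_bW$ in $[-1,b]$ for each $b<1$. Thus~\eqref{STR} holds with $\widehat W$ in place of $W$, up to changing $\lambda$ and $\Lambda$.

The two integrals in~\eqref{COND} stay away from zero as $t\searrow-1$. Therefore the validity of~\eqref{COND} is unchanged if we replace $W$ with $\widehat W$, and the upper limit of either integral with any number in $(-1,1]$. In this section we write $W$ for $\widehat W$, and define $H$, $\ell$, $U$ and $e$ accordingly.

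\subsection*{Proof of (i)}
Suppose that
\begin{equation}\label{CONTRA}
u(0)>\theta,\qquad B_{3R}\subseteq\Omega\qquad\text{and}\qquad\big|B_{3R}\cap\{u>\theta\}\big|\le\delta_0R^n.
\end{equation}
We show that $R$ is bounded by a structural constant, which proves~\eqref{DENS}. Let $\rho:=R_{\delta_0}$. We may assume that $R\ge2\rho$.
\medskip

\noindent\emph{Step 1: reduction to a single well.} We claim that, if $\varphi:\R^n\to[-1,1]$ is Lipschitz and equals $1$ outside a compact subset of $B_{R/2}$, and $A:=\{u>\varphi\}$, then
\begin{equation}\label{SINGLE}
\int_Ae(u)\le C\int_Ae(\varphi).
\end{equation}
The point is that the left-hand side now includes a positive potential in $\{u>\theta\}$.

By Lemma~\ref{SPARSE}, the set $\{u>\theta_1\}$ occupies at most half of $B_\rho(x)$, for every $x\in B_R$. The function
$$h:=\Big(H(\min\{u,\theta\})-H(\max\{\varphi,\theta_1\})\Big)_+$$
vanishes outside $A\cap\{u>\theta_1\}\subseteq B_{R/2}$. We apply~\eqref{POINC} in $B_\rho(x)$ and integrate over $x\in B_R$. Using also~\eqref{YOUNG} and~\eqref{COMP}, we obtain
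$$\int h\le C\int|\nabla h|\le C\left(\EE_A(u)+\int_Ae(\varphi)\right)\le C\int_Ae(\varphi).$$
At each point of $A\cap\{u>\theta\}$, either $\varphi\le\theta_2$, and then $h\ge H(\theta)-H(\theta_2)$, or $W(\varphi)\ge W(\theta_2)$. Consequently $|A\cap\{u>\theta\}|\le C\int_Ae(\varphi)$. Since $e(u)\le\lambda^{-1}E(x,u,\nabla u)+C\chi_{\{u>\theta\}}$, this and~\eqref{COMP} prove~\eqref{SINGLE}.
\medskip

\noindent\emph{Step 2: an upper bound for the energy above a level.} Fix $t\in(-1,\theta)$. In the rest of the proof, the constants depend neither on $t$ nor on $R$. Let
$$\Phi(r):=\int_{B_r\cap\{u>t\}}e(u).$$
The proof of Lemma~\ref{CUT} uses $Q$-minimality only through~\eqref{COMP}, so we can repeat it with~\eqref{SINGLE}. Thus there is $C_1\ge1$ such that, if $d\ge\ell(t)$ and $r+2d\le R/2$,
$$\Phi(r)\le CW(t)(r+d)^n+\frac{C_1}d\int_{B_{r+2d}}\big(H(u)-H(t)\big)_+.$$
Since $W$ is nondecreasing, $H(\tau)-H(t)\le\ell(t)W(\tau)$ for $\tau>t$. With $d:=2C_1\ell(t)$, we get
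$$\Phi(r)\le CW(t)(r+d)^n+\frac12\,\Phi(r+2d).$$
We assume that $R\ge2d$, and iterate along the radii $(2j+1)d$ up to $R/2$. Since $\Phi(R/2)\le CR^n$ by~\eqref{ENERGY}, we conclude that
\begin{equation}\label{UPPER}
\Phi(d)\le CW(t)\,\ell(t)^n+C\,2^{-\frac R{4d}}R^n.
\end{equation}

\noindent\emph{Step 3: a lower bound for the same energy.} For $L\in(\ell(\theta),\ell(t))$, we define
$$\varphi_L(x):=U\big((L-|x|)_+\big),\qquad f_L:=W(\varphi_L),\qquad A_L:=\{u>\varphi_L\},$$
$$T(L):=\int_{A_L}e(u),\qquad Z(L):=\int_{A_L}f_L.$$
The open sets $A_L$ increase with $L$ and lie in $B_L\cap\{u>t\}$. They contain the origin, because $\varphi_L(0)<\theta$. So $T$ is nondecreasing and $0<T(L)\le\Phi(d)$. Moreover $e(\varphi_L)=2f_L$ a.e.\ in $B_L$, and~\eqref{SINGLE} gives
\begin{equation}\label{TZ}
T(L)\le CZ(L).
\end{equation}

Notice that $A_L=\{\zeta<L\}$, where $\zeta(x):=\ell(\max\{u(x),t\})+|x|$. For $L<L'<\ell(t)$, let
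$$h:=\min\left\{1,\frac{(L'-\zeta)_+}{L'-L}\right\}.$$
Then $h=1$ in $A_L$, $h=0$ outside $A_{L'}$, and $\nabla h=0$ a.e.\ outside $A_{L'}\setminus A_L$. In $A_{L'}$ we have $f_{L'}\le W(u)$, by monotonicity, and therefore
$$f_{L'}\,|\nabla\zeta|\le W(u)\Big(1+W(u)^{-\frac1p}|\nabla u|\Big)\le2e(u).$$
Since $f_{L'}$ is a nondecreasing function of $|x|$, H\"older's Inequality and Lemma~\ref{SOB} yield
$$\int_{A_L}f_{L'}\le|A_L|^{\frac1n}\int f_{L'}|\nabla h|\le2\,|A_L|^{\frac1n}\,\frac{T(L')-T(L)}{L'-L}.$$
Letting $L'\searrow L$, we find that $Z(L)\le2|A_L|^{1/n}T'(L)$ for a.e.\ $L$. Also, $f_L\ge W(U(L))$, so that $|A_L|\le Z(L)/W(U(L))$. Hence, by~\eqref{TZ},
$$T'(L)\ge\frac12\,W(U(L))^{\frac1n}Z(L)^{1-\frac1n}\ge c\,W(U(L))^{\frac1n}\,T(L)^{1-\frac1n}.$$
As $T^{1/n}$ is positive and nondecreasing, we can integrate this inequality and obtain
\begin{equation}\label{LOWER}
\Phi(d)^{\frac1n}\ge c\int_{\ell(\theta)}^{\ell(t)}W(U(L))^{\frac1n}\,dL=c\int_t^\theta W(s)^{\frac1n-\frac1p}\,ds.
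\end{equation}

\noindent\emph{Step 4: conclusion.} By~\eqref{UPPER} and~\eqref{LOWER},
$$\int_t^\theta W(s)^{\frac1n-\frac1p}\,ds\le C_2\,W(t)^{\frac1n}\ell(t)+C_2\,2^{-\frac R{4nd}}R,$$
with $C_2$ independent of $t$ and $R$. By~\eqref{COND}, we can fix $t$, depending only on the structural quantities, so that the left-hand side is at least $2C_2W(t)^{1/n}\ell(t)$. This also fixes $d$. We are left with $W(t)^{1/n}\ell(t)\le2^{-R/(4nd)}R$, which bounds $R$.\hfill$\Box$

\subsection*{Proof of (ii)}
Fix $\theta<a<b<1$. Let $\ell_a(t):=\int_t^aW(s)^{-1/p}ds$, let $U_a$ be its inverse, and let $\omega:=W\circ U_a$, which is nonincreasing.

Consider the quotient in~\eqref{COND} with upper limits equal to $a$. It is continuous in $(-1,a)$, equal to $1$ in $[\theta,a)$ and, by assumption, bounded near $-1$. Changing variables, we find $K\ge1$ such that
\begin{equation}\label{A1}
\int_0^L\omega(r)^{\frac1n}\,dr\le KL\,\omega(L)^{\frac1n}
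\end{equation}
for all $L$ in the domain of $U_a$. This domain is $[0,+\infty)$, since at a finite endpoint the right-hand side would tend to zero. Also, $\int_0^\infty\omega=H(a)$, whence
\begin{equation}\label{DECAY}
L\,\omega(L)\le H(a)\qquad\text{and}\qquad\lim_{L\to+\infty}L\,\omega(L)=0.
\end{equation}
In particular, \eqref{A1} forces $n\ge2$.

We define
$$u(x):=U_a(|x|).$$
This function is Lipschitz, $u(0)=a>\theta$, $u\to-1$ at infinity, and $|\nabla u|^p=W(u)=\omega(|x|)$. We prove that, if $v-u\in W^{1,p}(\R^n)$ has compact support, then
\begin{equation}\label{GOAL}
\int_{\{v\ne u\}}\omega(|x|)\,dx\le CJ,\qquad\text{where }\;J:=\int_{\{v\ne u\}}|\nabla v|^p+W(v)\chi_{[-1,b]}(v)\,dx.
\end{equation}
The original potential is comparable to $\widehat W$ in $[-1,b]$, and the energy densities of $u$ and $v$ agree a.e.\ in $\{u=v\}$. So~\eqref{GOAL} shows that $u$ is a $Q$-minimum of~\eqref{MODEL} for some $Q$. We may take $|v|\le1$, because truncation does not increase $J$. Thus the example is also valid if real-valued competitors are allowed, as in~\cite{DFV}.

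We split $\{v\ne u\}$ into three regions.
\medskip

\noindent\emph{The region $\{v<u\}$.} Since $r\,\omega(r)^{1/n}\le\int_0^r\omega^{1/n}$, we deduce from~\eqref{A1} that
$$n\int_0^L\omega(r)\,r^{n-1}dr\le\left(\int_0^L\omega(r)^{\frac1n}dr\right)^n\le K^nL^n\omega(L).$$
So the function $g(L):=L^{-n}\int_0^L\omega(r)r^{n-1}dr$ satisfies $\omega\le ng\le K^n\omega$ and $Lg'=\omega-ng$. Hence $\Gamma:=g\circ\ell_a$ satisfies
\begin{equation}\label{GAMMA}
n\Gamma\le K^nW\qquad\text{and}\qquad\ell_a\,|\Gamma'|\le K^nW^{1-\frac1p}\qquad\text{in }(-1,a).
\end{equation}
Since $\Gamma$ is constant in $[\theta,a)$, it extends to a $C^1$ function on $[-1,a]$, with $\Gamma(-1)=\Gamma'(-1)=0$. Furthermore,
$${\rm div}\big(x\,\Gamma(u)\big)={\rm div}\big(x\,g(|x|)\big)=\omega(|x|).$$
The Sobolev vector field $x\,\big(\Gamma(u)-\Gamma(\min\{u,v\})\big)$ has compact support, so its divergence has zero integral. This divergence vanishes a.e.\ outside $\{v<u\}$, and therefore
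$$\int_{\{v<u\}}\omega(|x|)=\int_{\{v<u\}}n\Gamma(v)+\Gamma'(v)\,x\cdot\nabla v.$$
Where $-1<v<u$, we have $|x|=\ell_a(u)<\ell_a(v)$. Thus~\eqref{GAMMA} and~\eqref{YOUNG} give
$$\int_{\{v<u\}}\omega(|x|)\le K^n\int_{\{v<u\}}W(v)+W(v)^{1-\frac1p}|\nabla v|\le2K^nJ.$$

\noindent\emph{The region $\{u<v\le b\}$.} Here $\omega(|x|)=W(u)\le W(v)$, so the contribution is at most $J$.
\medskip

\noindent\emph{The region $\{v>b\}$.} The function $h:=\big(H(\min\{v,b\})-H(a)\big)_+$ vanishes where $v=u$, and $\int|\nabla h|\le J$ by~\eqref{YOUNG}. By~\eqref{DECAY} and Hardy's Inequality $(n-1)\int h/|x|\le\int|\nabla h|$,
$$\int_{\{v>b\}}\omega(|x|)\le\frac{H(a)}{H(b)-H(a)}\int_{\R^n}\frac{h}{|x|}\le CJ.$$
This completes the proof of~\eqref{GOAL}.\hfill$\Box$

\section{Proof of Theorem~\ref{THM}}\label{SM}

We return to the notation of Section~\ref{SAUX}; in particular, $W$ need not be monotone. Let $K:=2\Lambda/\lambda\ge2$, and let $\delta\in(0,\delta_0]$, to be chosen below. Suppose that
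$$u(0)>\theta,\qquad B_{2R}\subseteq\Omega\qquad\text{and}\qquad\big|B_R\cap\{u>\theta\}\big|\le\delta R^n.$$
As before, it suffices to bound $R$. We enlarge $R_\delta$ so that $t_{r/K}\le\min\{t_0,\theta_1\}$ and $\ell(t_r)\le r/4$ for all $r\ge R_\delta$. We may assume that $R\ge2R_\delta$.

Let $r\in[R_\delta,R/2]$ and $t:=t_r$. By Lemma~\ref{SPARSE} and~\eqref{ISO},
\begin{equation}\label{ERR}
\frac1r\left(\int_{B_r}\big(H(u)-H(t)\big)_++\big|B_r\cap\{u>\theta_2\}\big|\right)\le C\delta^{\frac1n}G(r).
\end{equation}
We apply Lemma~\ref{CUT} with inner radius $r/2$ and $d:=r/4$. Since $E(x,t,0)\le\Lambda/r$, the function $D(x):=E(x,u,\nabla u)-E(x,t,0)$ satisfies
\begin{equation}\label{EXCESS}
\begin{split}
\int_{\{u>t\}}\eta\,D&\le\frac{(Q-1)\Lambda}r\,\big|B_r\cap\{u>t\}\big|+\frac Cr\int_{B_r}\big(H(u)-H(t)\big)_+\\
&\le\left(\frac{(Q-1)K}2+C\delta^{\frac1n}\right)G(r),
\end{split}
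\end{equation}
where the last step uses~\eqref{CHEB} and~\eqref{ERR}.

Next we bound $D$ from below:
\begin{itemize}
\item in $\{t<u\le t_{r/K}\}$ we have $D\ge0$ by~\eqref{TRUNC}, because $W(t)=\min_{[t,\theta]}W$;
\item in $\{t_{r/K}<u\le\theta\}$ we have $E(x,u,\nabla u)\ge\lambda K/r=2\Lambda/r$, so $D\ge\frac12E(x,u,\nabla u)$;
\item in $\{u>\theta\}$ we have $D\ge E(x,u,\nabla u)-\Lambda/r$.
\end{itemize}
As $\eta=1$ in $B_{r/K}$, it follows that
$$\int_{\{u>t\}}\eta\,D\ge\frac12\,G(r/K)-\frac\Lambda r\,\big|B_r\cap\{u>\theta\}\big|.$$
Combining this with~\eqref{ERR} and~\eqref{EXCESS}, we obtain
\begin{equation}\label{ITER}
G(r/K)\le\kappa\,G(r)\quad\text{for all }r\in[R_\delta,R/2],\qquad\text{where }\;\kappa:=(Q-1)K+C\delta^{\frac1n}.
\end{equation}
Here $C$ does not depend on $\delta$. By~\eqref{SMALLQ}, we can now fix $\delta$ so that $\kappa K^{n-1}<1$.

Let $j\ge0$ be the integer for which $r_j:=K^{-j}R/2\in[R_\delta,KR_\delta)$. By~\eqref{ITER} and~\eqref{ENERGY},
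$$G(r_j)\le\kappa^jG(R/2)\le C\kappa^jR^{n-1}\le C\,(\kappa K^{n-1})^j\,(KR_\delta)^{n-1}.$$
On the other hand, since $u(0)>\theta$, the H\"older estimate gives $|B_{r_j}\cap\{u>\theta_2\}|\ge c$. Then~\eqref{ERR} shows that $G(r_j)\ge c/(KR_\delta)$. Hence $j$ is bounded by a structural constant, and so is $R<2K^{j+1}R_\delta$.\hfill$\Box$

\section{Proofs of Corollaries~\ref{POWER} and~\ref{HAUS}}\label{SCOR}

\subsection*{Proof of Corollary~\ref{POWER}}
Let $y:=1+t$ and $\beta:=\frac mp-\frac mn-1$. As $y\searrow0$, the denominator in~\eqref{COND} is comparable to $y^{-\beta}$. The numerator is comparable to $\int_y^1s^{-\beta-1}ds$, that is, to $y^{-\beta}$ if $\beta>0$, to $|\log y|$ if $\beta=0$, and to $1$ if $\beta<0$. So~\eqref{COND} holds exactly when $\beta\le0$, which is the same as $\frac{pm}{m-p}\ge n$. The claim follows from Theorem~\ref{THQ}.\hfill$\Box$

\subsection*{Proof of Corollary~\ref{HAUS}}
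We apply Theorem~\ref{THM} in case~(a), and Theorem~\ref{THQ} in case~(b), with $\theta:=-(1+\Theta)/2$. For large $r$, this gives $|B_{r/2}(x_0)\cap\{u>\theta\}|\ge cr^n$. Since $W$ is bounded away from zero in $[\theta,\Theta]$, it follows from~\eqref{ENERGY} that
$$\big|B_{r/2}(x_0)\cap\{\theta<u\le\Theta\}\big|\le Cr^{n-1}.$$
Subtracting, we obtain the bound for $\{u>\Theta\}$ in~\eqref{BOTH}. The bound for $\{u<-\Theta\}$ follows by considering $-u$ and the integrand $E(x,-\tau,-\xi)$.

For the second claim, we may assume that the closed $d$-neighborhood ${\mathcal K}_d$ of ${\mathcal K}$ is contained in $\Omega$. The function $y\mapsto u_\e(\e y)$ is a $Q$-minimum for the integrand $E(\e y,\tau,\xi)$, which satisfies the same assumptions as $E$. Let $\e\le d/\hat r$ and $x\in{\mathcal K}$, with $|u_\e(x)|\le\Theta$. By~\eqref{BOTH}, each of the sets $\{u_\e>\Theta\}$ and $\{u_\e<-\Theta\}$ has measure at least $\hat c\,d^n$ in $B_d(x)$. If $B_d(x)$ does not meet $\partial S$, then $\chi_S-\chi_{\Omega\setminus S}$ is constant in this ball, and so
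$$\int_{{\mathcal K}_d}\big|u_\e-\chi_S+\chi_{\Omega\setminus S}\big|\ge\hat c\,d^n.$$
This is impossible for small $\e$.\hfill$\Box$

\begin{thebibliography}{DFGV}

\bibitem[CC]{CC} L.~A. Caffarelli and A. C\'ordoba, \emph{Uniform convergence of a singular perturbation problem}, Comm. Pure Appl. Math. 48 (1995), 1--12.

\bibitem[CDL]{CDL} Y. Chen, W. Dai and Y. Li, \emph{Convergence of phase interfaces for quasilinear Allen-Cahn equations}, arXiv:2612.01616.

\bibitem[DFGV]{DFGV} S. Dipierro, A. Farina, G. Giacomin and E. Valdinoci, \emph{Density estimates for a (non)local variational model with degenerate double-well potential}, arXiv:2506.22193.

\bibitem[DFV]{DFV} S. Dipierro, A. Farina and E. Valdinoci, \emph{Density estimates for degenerate double-well potentials}, SIAM J. Math. Anal. 50 (2018); arXiv:1709.08888.

\bibitem[FV]{FV} A. Farina and E. Valdinoci, \emph{Geometry of quasiminimal phase transitions}, Calc. Var. Partial Differential Equations 33 (2008), 1--35.

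\bibitem[GG]{GG} M. Giaquinta and E. Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 79--107.

\bibitem[MM]{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

\bibitem[PV]{PV} A. Petrosyan and E. Valdinoci, \emph{Density estimates for a degenerate/singular phase-transition model}, SIAM J. Math. Anal. 36 (2005), 1057--1079.

\bibitem[SZ]{SZ} O. Savin and C. Zhang, \emph{Density estimates for Ginzburg-Landau energies with degenerate double-well potentials}, SIAM J. Math. Anal. 58 (2026), 2965--2976.

\bibitem[Z]{Z} C. Zhang, \emph{A further remark on the density estimate for degenerate Allen-Cahn equations: $\Delta_p$-type equations for $1<p<\frac n{n-1}$ with rough coefficients}, arXiv:2507.19820.

\end{thebibliography}

\end{document}
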